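# Sharp Thresholds for Scheduling Few Types of Jobs on Related and Unrelated Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scheduling of $n$ jobs that belong to only $k$ types. Koutecký and Zink proved that makespan minimization on uniformly related machines is NP-hard with six job types when multiplicities are given in binary, and W[1]-hard parameterized by $k$ when all numbers are given in unary. They asked what happens with fewer types.

We show that three types already give NP-hardness. This is optimal, because two types can be scheduled in polynomial time. We extend that positive result to an algorithm with running time $n^{k-2}\,\mathrm{poly}(|I|)$ for every fixed $k\ge2$, even on unrelated machines. Lowering its exponent for $k=3$, or for $k=4$ on unrelated machines, would lower the exponent of the target in the classical dynamic program for Subset Sum. We also strengthen the W[1]-hardness: $K$-Clique reduces to unary instances with only $K+4$ job types and a job sizes matrix of rank one.

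For the $\ell_2$-norm of the load vector and for $\sum w_jC_j$, the threshold for NP-hardness is exactly two types. On related machines the latter objective is also W[1]-hard, a case that had been left open.

## 1 Introduction

In makespan minimization, $n$ jobs are to be distributed over $m$ machines so that the last machine finishes as early as possible. The machines may be identical ($P$), differ by speeds $s_i$ ($Q$), or be unrelated ($R$), in which case machine $M_i$ has its own vector $p^i$ of job sizes. If there are only $k$ job types, the jobs can be described by a vector $\mathbf n=(n_1,\dots,n_k)$ of multiplicities in binary. This *high-multiplicity* encoding is denoted by $HM$.

Identical machines are well understood. Goemans and Rothvoss [3] solved $P|HM|C_{\max}$ in polynomial time for fixed $k$, and Koana and Kumabe [4] showed that it is fixed-parameter tractable in $k$. Jansen, Ohnesorge and Schumacher [5] extended this to few machine types.

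With many machine types the problem becomes hard. Koutecký and Zink [1] proved NP-hardness of $Q|HM|C_{\max}$ for six job types and of $R|HM|C_{\max}$ for four, and six is still the bound quoted in [5]. Their first open problem is the following.

> *How many job types are needed to make high-multiplicity makespan minimization NP-hard?*

Two types are not enough, unless P = NP. McCormick, Smallwood and Spieksma [2, Theorems 5.1–5.2] solve this case in polynomial time, even on unrelated machines. We close the gap in both models.

**Theorem 1.** *$Q|HM|C_{\max}$ is NP-hard with 3 job types.*

The closest recent work is by Nguyen and Elbassioni [6]. They prove that egalitarian welfare maximization, the covering counterpart of the unrelated model, is NP-hard with three item types. Like them, we leave each machine just two useful configurations. Theorem 1 must achieve this with one size vector shared by all machines.

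**Parameterized Complexity.** The dynamic program of [1] takes time $m\cdot n^{O(k)}$, with exponent $2k$. Other algorithms [1, 7] depend on the largest job size instead. We obtain the following bound, in which $f$ denotes a computable function and $|I|$ the input length.

**Theorem 2.** *For $k\ge2$, $\{Q,R\}|HM|C_{\max}$ can be solved in time $f(k)\,n^{k-2}(\log n)^k\,|I|^{O(1)}$.*

For $k=2$ this recovers polynomial solvability. By Theorem 1, the dependence on $n$ cannot be polylogarithmic for $k=3$ unless P = NP.

The main result of [1] is W[1]-hardness in $k$ for unary input, both for $Q$ and for $R$ with a job sizes matrix of rank 2. Its proof goes through Unary Bin Packing [8] and turns $K$-Clique into an instance with $O(K^2)$ job types. We make the loss in the parameter additive and reduce the rank to one.

**Theorem 3.** *$K$-Clique on $N$ vertices reduces in time $f(K)N^{O(1)}$ to $X||C_{\max}$ with $K+4$ job types, where*

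*(a) $X=Q$, and the multiplicities, sizes and speeds are integers given in unary; or*

*(b) $X=R$, the multiplicities and sizes are integers given in unary, and the job sizes matrix has rank 1.*

Lower bounds on exponents for related problems have been based on the (Strong) Exponential Time Hypothesis [9, 10]. Recent preprints refute these hypotheses [11], as well as the hyperclique hypothesis [12]. We therefore state our bounds as unconditional inequalities between optimal exponents.

- Let $e_X(k)$ be the infimum of all $c$ such that $X|HM|C_{\max}$ with at most $k$ job types can be solved in time $n^c\,\mathrm{poly}(|I|)$. The polynomial may depend on $k$ and $c$.
- Let $\sigma\le1$ be the infimum of all $c$ such that Subset Sum with target $t$ can be solved in time $t^c\,\mathrm{poly}(|I|)$.
- Let $\gamma_q=\liminf_{K\to\infty}c_q(K)/K$, where $c_q(K)$ is the optimal exponent of $N$ for detecting a $K$-clique in a $q$-uniform hypergraph on $N$ vertices.

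Theorem 2 gives $e_Q(k)\le e_R(k)\le k-2$.

**Theorem 4.**

*(a) For $k\ge3$, we have $e_Q(k)\ge\sigma\lfloor (k-1)/2\rfloor$ and $e_R(k)\ge\sigma\lfloor k/2\rfloor$.*

*(b) For $q\ge2$ and $k\ge3q$, we have $e_Q(k)\ge\gamma_q(k-2q)$ and $e_R(k)\ge\gamma_q(k-q)$.*

In particular, if $\sigma=1$, then $e_Q(3)=e_R(3)=1$ and $e_R(4)=2$, so Theorem 2 has the optimal exponent in these cases. We do not determine the optimal exponent for larger $k$.

**Other Objectives.** We also consider the $\ell_2$-norm of the vector of machine loads and the sum of weighted completion times. With one job type, both are separable convex allocation problems and are solvable in polynomial time [20]. Hence the next theorem is optimal too.

**Theorem 5.** *$Q|HM|\ell_2$ and $Q|HM|\sum w_jC_j$ are NP-hard with 2 job types.*

**Theorem 6.** *$Q||\sum w_jC_j$ is W[1]-hard parameterized by $k$, even if the multiplicities, sizes, weights and speeds are given in unary.*

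Both questions about $\sum w_jC_j$ on related machines are open in [1]. Table 1 summarizes the thresholds.

| Objective | Polynomial | NP-hard in [1], $Q$ | NP-hard in [1], $R$ | NP-hard here, $Q$ and $R$ |
|---|---|---|---|---|
| $C_{\max}$ | $k\le2$ | $k\ge6$ | $k\ge4$ | $k\ge3$ |
| $\ell_2$ | $k=1$ | $k\ge6$ | $k\ge7$ | $k\ge2$ |
| $\sum w_jC_j$ | $k=1$ | open | $k\ge7$ | $k\ge2$ |

*Table 1. Complexity of the high-multiplicity problems by number of job types.*

## 2 Preliminaries

We let $0\in\mathbb N$ and $[r]=\{1,\dots,r\}$, write $xy$ for the dot product, and denote unit vectors by $\mathbf e_j$. Sums of sets are Minkowski sums. We assume $n=\sum_jn_j\ge2$. By binary search, it suffices to consider the following decision problem.

> **Makespan Minimization**
>
> **Input:** Multiplicities $\mathbf n\in\mathbb N^k$ and, for each $i\in[m]$, a vector $p^i$ of $k$ positive integer sizes and a capacity $c_i\in\mathbb N$.
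>
> **Find:** A *schedule*, that is, vectors $x^1,\dots,x^m\in\mathbb N^k$ with $p^ix^i\le c_i$ and $\sum_ix^i=\mathbf n$.

On related machines with target makespan $T$, all $p^i$ are equal and $c_i=\lfloor Ts_i\rfloor$. Conversely, positive capacities can be used as speeds with $T=1$. On unrelated machines, scaling the inequalities makes all capacities equal, and a size exceeding $c_i$ forbids a job type on $M_i$. Since jobs can be removed, a solution with $\sum_ix^i\ge\mathbf n$ also yields a schedule.

Our reductions pass through the following problem, for $d\ge a\ge1$.

> **$(d,a)$-Sparse Sum**
>
> **Input:** Vectors $y^1,\dots,y^m\in\mathbb N^d$, where $y^i$ has a support $J_i$ of size exactly $a$, and targets $t,g\in\mathbb N^d$.
>
> **Find:** A set $S\subseteq[m]$ with $t(S)=t$ and $g(S)=g$, where $t(S)=\sum_{i\in S}y^i$ and $g_j(S)=|\{i\in S:j\in J_i\}|$.

We may assume that all $g_j\le m$ and that $G=\sum_jg_j/a$ is an integer. Every solution has $|S|=G$. We put $U=1+\|t\|_\infty+\sum_i\|y^i\|_\infty$, so all entries of $t$ and of every $t(S)$ are less than $U$.

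## 3 Algorithms

We call $\bar x=(x_3,\dots,x_k)$ the *tail* of $x$. Our dynamic program tracks the tail exactly, tracks $x_1$ approximately, and optimizes over $x_2$. Two machines then absorb the approximation error. We use two classical results.

- Integer programming in dimension $k$ can be solved in time $f(k)$ times a polynomial in the input length [14].
- Given a Euclidean norm by a rational quadratic form, one can compute in polynomial time a basis $g_1,\dots,g_k$ of $\mathbb Z^k$ with $\prod_j\|g_j\|$ at most $2^{k^2}$ times the covolume [15]. By Cramer's rule and Hadamard's inequality, every $z=\sum_j\zeta_jg_j$ then satisfies $|\zeta_j|\,\|g_j\|\le2^{k^2}\|z\|$.

### 3.1 Adding Up Configurations

A *cube of length $L$* is a set $v+\{0,g_1\}+\dots+\{0,g_L\}$ with integer vectors $v,g_j$. We call a polytope *admissible* if it is defined by $x\ge0$, $\sum_jx_j\le n$, and at most five further rational inequalities. In this subsection, $\lambda$ bounds the encoding length of the data.

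The next lemma combines the decomposition by slacks from [16, 3] with a discrete John-type argument as in [17].

**Lemma 7.** *For an admissible polytope $\mathcal K$, one can compute in time $f(k)(\log n)^k\lambda^{O(1)}$ a list of cubes of length $O(k\log n)$ whose union is $\mathcal K\cap\mathbb Z^k$.*

*Proof.* Write the inequalities as $a_lx\le b_l$ for $l\in[r]$, with integer data and $r\le k+6$. Put $\mathrm{sl}_l(x)=b_l+\frac12-a_lx$. An integer point lies in $\mathcal K$ if and only if all these slacks are nonnegative, and then they are at least $\frac12$. They are at most $n+\frac12$ for the $k$ sign constraints and at most $2^{\lambda^{O(1)}}$ for the others.

Let $\eta=1/(kr2^{k^2})$. For a vector $\tau$ with entries of the form $\frac12(1+\eta)^e$, where $e\in\mathbb N$, consider the cell
$$C_\tau=\{x\in\mathbb Z^k:\tau_l\le\mathrm{sl}_l(x)\le(1+\eta)\tau_l\text{ for all }l\}.$$
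Then $f(k)(\log n)^k\lambda^{O(1)}$ cells cover $\mathcal K\cap\mathbb Z^k$. In each nonempty cell, find a point $v$. Compute a basis $g_1,\dots,g_k$ as above for the norm $\|z\|^2=\sum_l(a_lz/\tau_l)^2$, and set
$$N_j=\Big\lfloor\frac1{k\|g_j\|}\Big\rfloor,\qquad \Pi=\Big\{v+\sum_j\zeta_jg_j:\zeta_j\in\mathbb Z,\ |\zeta_j|\le N_j\Big\}.$$

If $x\in C_\tau$, then $\|x-v\|\le\eta r$. The coefficients of $x-v$ thus satisfy $|\zeta_j|\,\|g_j\|\le1/k$, so $x\in\Pi$. If $x\in\Pi$, then $\|x-v\|\le1$. Thus $|a_l(x-v)|\le\tau_l\le\mathrm{sl}_l(v)$ for all $l$, so $x\in\mathcal K$.

In particular $2N_j\le n$. By binary expansion, $\{0,\dots,2N_j\}$ is a sum of $O(\log n)$ sets of the form $\{0,s\}$. Hence $\Pi$ is a cube of the required length. ∎

We now trim the state space in the manner of knapsack approximation schemes [18].

**Lemma 8.** *Let $\mathcal K_1,\dots,\mathcal K_h$ be admissible, with $h\le m$, and let $\Sigma=\sum_i(\mathcal K_i\cap\mathbb Z^k)$. Let $\varphi$ be a linear function and let $\delta>0$. Suppose that, for some linear function $\ell$, the quantity $x_1-\ell(\bar x)$ varies by at most $W$ on each $\mathcal K_i$. Put $V=m\lambda(1+W/\delta)$.*

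*In time $f(k)n^{k-2}(\log n)^kV^{O(1)}$ one can compute a set $\Sigma'\subseteq\Sigma$ with at most $f(k)V^{O(1)}$ points per tail, such that every $x\in\Sigma$ with $\bar x\le\bar{\mathbf n}$ has a representative $x'\in\Sigma'$ satisfying*
$$\bar x'=\bar x,\qquad|x_1'-x_1|\le\delta,\qquad\varphi(x')\ge\varphi(x).$$

*Proof.* Start with $X=\{0\}$ and process the polytopes in order. For each cube $v+\sum_j\{0,g_j\}$ of $\mathcal K_i$, form $Y=X+v$ and successively replace $Y$ by $Y\cup(Y+g_j)$. The new $X$ is the union of the results over all cubes.

After each of these operations we *trim*. We discard the points whose tail lies outside $[0,2n]^{k-2}$. Among points with the same tail and the same value of $\lfloor x_1/\delta'\rfloor$, we keep one that maximizes $\varphi$. Here $\delta'=\delta/L$, where $L=O(mk\log n)$ bounds the number of trimmings along any choice of one cube per polytope.

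A partial sum of a cube belongs to that cube. Hence every point created while processing $\mathcal K_i$ lies in $\sum_{i'\le i}(\mathcal K_{i'}\cap\mathbb Z^k)$. On this set, $x_1-\ell(\bar x)$ varies by at most $mW$. So a trimmed set has at most $mW/\delta'+2$ points per tail, which gives the size and time bounds.

Finally, decompose $x$ into one point from each polytope, and each such point along a cube. All partial sums have tails in $[0,2n]^{k-2}$. By induction, each partial sum has a stored representative with the same tail and at least the same value of $\varphi$. Each trimming adds less than $\delta'$ to the error in the first coordinate. ∎

### 3.2 Eliminating Two Job Types

*Proof of Theorem 2.*

**Prices.** First test by linear programming whether there are real vectors $x^i\ge0$ with $p^ix^i\le c_i$ and $\sum_ix^i\ge\mathbf n+m\mathbf 1$. If so, rounding down gives a schedule. Otherwise, duality gives a nonzero rational vector $\pi\ge0$ with
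$$\sum_ih_i<\pi(\mathbf n+m\mathbf1),\qquad\text{where }h_i=\max\{\pi x:x\ge0,\ p^ix\le c_i\}.$$
Scale $\pi$ and rename the job types so that $\pi_1=\|\pi\|_\infty=1$. Put $\omega=\pi_2$ and $\theta=km$. In any schedule, the nonnegative numbers $h_i-\pi x^i$ sum to less than $\theta$. Hence
$$\pi x^i\ge h_i-\theta\qquad\text{for all }i.\tag{1}$$

Order the machines so that $\rho_i=p^i_1/p^i_2$ is nondecreasing. Replacing the type-1 jobs on $M_i$ fractionally by $\rho_ix^i_1$ type-2 jobs preserves the load and raises $\pi x^i$ by $(\rho_i\omega-1)x^i_1$. By (1), this increase is at most $\theta$. Therefore
$$x^i_1\ge\theta\quad\Longrightarrow\quad\rho_i\omega\le2.\tag{2}$$

**The structure of a schedule.** Fix a schedule and let
$$Z^*=\max_{i\le i'}\ \min\{\omega x^i_2,\ x^{i'}_1\}.$$
Let $Z=2^e\theta$, where $e\in\mathbb N$ is smallest such that $Z^*<2Z$. Let $t\in\{0,\dots,m\}$ be largest such that $\omega x^i_2<2Z$ for all $i\le t$. If $t<m$, then $\omega x_2^{t+1}\ge2Z$, which forces $x_1^i\le Z^*<2Z$ for all $i>t$.

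If $e\ge1$, then $Z\le Z^*\le n$. In that case there are indices $\alpha\le\beta$ with $\omega x_2^\alpha\ge Z$ and $x_1^\beta\ge Z$. By (2), they satisfy $\rho_\beta\omega\le2$.

**The algorithm.** Try all $e$ and $t$. For $e\ge1$, also try all $\alpha\le\beta$ with $\rho_\beta\omega\le2$. This gives $O(m^3\log n)$ guesses. Define $\mathcal K_i$ by $x\ge0$, $\sum_jx_j\le n$, $p^ix\le c_i$, $\pi x\ge h_i-\theta$, and
$$\omega x_2\le2Z\ \text{ if }i\le t,\qquad\qquad x_1\le2Z\ \text{ if }i>t.$$
If $e\ge1$, add $\omega x_2\ge Z$ to $\mathcal K_\alpha$ and $x_1\ge Z$ to $\mathcal K_\beta$. All these polytopes are admissible.

For $i\le t$, the quantity $x_1+\bar\pi\bar x=\pi x-\omega x_2$ varies on $\mathcal K_i$ by at most $\theta+2Z\le3Z$. For $i>t$, the coordinate $x_1$ itself varies by at most $2Z$. Apply Lemma 8 with $W=3Z$ to the two groups of machines separately, using
$$(\delta,\varphi)=(\tfrac12,\ x_2)\ \text{ if }e=0,\qquad\qquad(\delta,\varphi)=(Z/4,\ \rho_\alpha x_1+x_2)\ \text{ if }e\ge1.$$
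In both cases $W/\delta=O(km)$.

Enumerate all sums $x$ of one point from each of the two computed sets for which $\bar x=\bar{\mathbf n}$. Accept if some such $x$ satisfies
$$\begin{cases}x\ge\mathbf n&\text{if }e=0,\\ |x_1-n_1|\le Z/2\ \text{ and }\ \varphi(x)\ge\varphi(\mathbf n)&\text{if }e\ge1.\end{cases}$$
Lemma 8 gives the claimed running time.

**Correctness.** If a schedule exists, then $x^i\in\mathcal K_i$ for all $i$ under the guess described above. The representatives of its two partial sums add up to an accepted point. For $e=0$, note that an error of at most $\frac12$ in an integer coordinate is zero.

Conversely, suppose that we accept. For $e=0$ a schedule clearly exists, so let $e\ge1$. Write $x=\sum_ix^i$ with $x^i\in\mathcal K_i\cap\mathbb Z^k$, and put $\Delta_j=n_j-x_j$ for $j=1,2$. Then $|\Delta_1|\le Z/2$ and $\rho_\alpha\Delta_1+\Delta_2\le0$. Also $\omega>0$, because $\mathcal K_\alpha$ is nonempty.

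*Case 1: $\Delta_1\ge0$.* On $M_\alpha$, add $\Delta_1$ jobs of type 1 and remove $\lceil\rho_\alpha\Delta_1\rceil$ jobs of type 2. This is possible because $\rho_\alpha\Delta_1\le\rho_\beta Z/2\le Z/\omega\le x_2^\alpha$. The load does not increase. At least $n_2$ jobs of type 2 remain in total, since $-\Delta_2$ is an integer that is at least $\rho_\alpha\Delta_1$.

*Case 2: $\Delta_1<0$.* On $M_\beta$, remove $-\Delta_1\le x_1^\beta$ jobs of type 1 and add $\lfloor-\rho_\beta\Delta_1\rfloor$ jobs of type 2. The load does not increase. Enough jobs are added, since the integer $\Delta_2$ satisfies $\Delta_2\le-\rho_\alpha\Delta_1\le-\rho_\beta\Delta_1$.

In both cases the resulting vectors sum to at least $\mathbf n$. ∎

## 4 Hardness

### 4.1 Reducing Subset Sum and Clique to Sparse Sum

**Lemma 9.** *$(1,1)$-Sparse Sum is NP-hard. Moreover, for fixed $d$, Subset Sum with $m$ items and target $t$ reduces to a disjunction of $(m+1)^{O(d)}$ instances of $(d,d)$-Sparse Sum, each with at most $m$ vectors and $U=O(mt^{1/d})$.*

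*Proof.* For the first claim, increase every item by one, append $m$ items of size one, and ask for exactly $m$ items with sum $t+m$.

For the second claim, discard the items exceeding $t$. Write the others with $d$ digits in base $B=\lceil(t+1)^{1/d}\rceil$. Guess the cardinality of a solution and its digit sums $D_1,\dots,D_d\in[0,mB]$, subject to $\sum_jD_jB^{j-1}=t$. Each $D_j$ is determined modulo $B$ by its predecessors, so there are $(m+1)^{O(d)}$ guesses. Finally, add one to every digit so that all supports are full, and adjust the targets accordingly. ∎

The next reduction checks consistency by a sum of squares, an idea used in [13] and, through average-free sets, in [10]. The selection by powers of two is the one used for Cutting Stock in [1].

**Lemma 10.** *Let $d\ge q\ge2$ and $K=db$. Detecting a $K$-clique in a $q$-uniform hypergraph on $N$ vertices reduces, in time $f(K)N^{q}(\log N)^{O(1)}$, to $(d,q)$-Sparse Sum with $m\le f(K)N^q$ and $U\le f(K)N^{b+q+2}$.*

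*Proof.* Let the vertex set be $[N]$. Split $[K]$ into blocks $V_1,\dots,V_d$ of size $b$, and let $\mathrm{pos}(v)\in\{0,\dots,b-1\}$ be the position of $v$ in its block.

For each of the $G=\binom Kq$ subsets $C\subseteq[K]$ of size $q$, fix a set $J_C\subseteq[d]$ of size $q$ that contains the indices of all blocks meeting $C$. Let $g_j$ be the number of sets $C$ with $j\in J_C$. Number these sets by $\iota_j(C)\in\{0,\dots,g_j-1\}$.

Each $v\in[K]$ lies in $D+1=\binom{K-1}{q-1}$ of the sets $C$. Designate one of them. Put $\kappa_{C,v}=-D$ for the designated set and $\kappa_{C,v}=1$ for the others.

Let $\Lambda=G2^G$, $B=GN$ and $H=2qG\Lambda N^2B^b$. For each $C$ and each map $z:C\to[N]$ whose image is an edge, create a vector with support $J_C$ and entries
$$y_j=H+2^{\iota_j(C)}+\Lambda\sum_{v\in C\cap V_j}\kappa_{C,v}\big(z_vB^{\mathrm{pos}(v)}+z_v^2B^b\big).$$
The choice of $H$ makes these entries positive. The targets are $g_j$ and $t_j=g_jH+2^{g_j}-1$. The size bounds follow directly. A clique gives a solution, because $\sum_{C\ni v}\kappa_{C,v}=0$ for every $v$.

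Conversely, take a solution and a coordinate $j$. Exactly $g_j$ chosen vectors are nonzero there. Subtracting $g_jH$ and reducing modulo $\Lambda$ shows that their $g_j$ powers of two sum to $2^{g_j}-1$. This number has $g_j$ ones in binary, so the powers are distinct. Thus exactly one map $z^C$ is chosen for every $C$.

Put $D_v=\sum_{C\ni v}\kappa_{C,v}z^C_v$. What remains of the $j$-th equation is
$$\sum_{v\in V_j}D_vB^{\mathrm{pos}(v)}+B^b\sum_{v\in V_j}\sum_{C\ni v}\kappa_{C,v}(z_v^C)^2=0.$$
Since $|D_v|<B$, all $D_v$ vanish, and hence so does the double sum. Let $z_v$ be the value that the designated set assigns to $v$. Using $D_v=0$, the double sum equals $\sum_{v\in V_j}\sum_{C\ni v}(z^C_v-z_v)^2$. Therefore all chosen maps agree, and $z_1,\dots,z_K$ form a clique. ∎

### 4.2 Hardness of $Q||C_{\max}$

Machine $M_i$ will choose between two configurations: $u^i$, meaning $i\in S$, and $v^i$, meaning $i\notin S$. We write
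$$x(S)=\sum_{i\in S}u^i+\sum_{i\notin S}v^i.$$
We first observe that one capacity constraint can express several equations and one inequality.

**Lemma 11.** *Let $F_1,\dots,F_s$ and $E^1,\dots,E^m$ be linear forms with nonnegative integer coefficients. Let $\mathbf n,u^1,\dots,u^m\in\mathbb N^k$ satisfy $F_l(\mathbf n)=\sum_iF_l(u^i)$ for all $l$. Let the integer $\Gamma$ exceed the values of all these forms at all these points, and define*
$$p^ix=E^i(x)+\sum_{l=1}^s\Gamma^lF_l(x),\qquad c_i=p^iu^i.$$
*Then $x^1,\dots,x^m\in\mathbb N^k$ with sum $\mathbf n$ form a schedule if and only if, for every $i$, the vector $x=x^i$ satisfies*
$$F_l(x)=F_l(u^i)\ \text{ for all }l,\qquad E^i(x)\le E^i(u^i).\tag{3}$$

*Proof.* Since $x^i\le\mathbf n$, the values of the forms are the digits of $p^ix^i$ in base $\Gamma$. The capacity constraint therefore compares $(F_s,\dots,F_1,E^i)$ lexicographically at $x^i$ and $u^i$. It implies $F_s(x^i)\le F_s(u^i)$ for all $i$, and summing over $i$ forces equality. Repeating this for $F_{s-1},\dots,F_1$ gives (3). The converse is immediate. ∎

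The following construction rests on the neighborliness of the moment curve [19].

**Lemma 12.** *Let $r=\min\{2a,d+1\}$. Then $(d,a)$-Sparse Sum reduces to $Q|HM|C_{\max}$ with $m$ machines, $d+r$ job types and $n\le(d+2)^{O(r)}mU$. All sizes and capacities are at most $((d+2)^rmU)^{O(r)}$.*

*Proof.* We use $d+1$ *counter* types and $r-1$ *auxiliary* types. Write a configuration as $x=(\xi,z)$, with $\xi\in\mathbb N^{d+1}$ and $z\in\mathbb N^{r-1}$. Let $\mu_l(\xi)=\sum_jj^l\xi_j$, $M=aU$, $H=(d+2)^r$ and $C=rH^2$. Define
$$\begin{aligned}F_1(x)&=M(\mu_1(\xi)+z_1)+\mu_0(\xi),\\F_l(x)&=\mu_l(\xi)+z_l\qquad(2\le l\le r-1),\\E(x)&=C\mu_0(\xi)+\mu_r(\xi)+H\textstyle\sum_lz_l.\end{aligned}$$
Every machine uses $E^i=E$. Hence Lemma 11 produces a single vector of positive sizes, as the $Q$ model requires.

The two configurations of $M_i$ are $u^i=(\xi^i,0)$ and $v^i=(0,z^i)$, where
$$\xi^i=\sum_{j\in J_i}\big(y^i_j\mathbf e_j+(U-y^i_j)\mathbf e_{j+1}\big),\qquad z^i_1=\mu_1(\xi^i)+1,\qquad z^i_l=\mu_l(\xi^i)\ \ (l\ge2).$$

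**Claim.** *The solutions of (3) in $\mathbb N^{d+r}$ are exactly $u^i$ and $v^i$.*

Since $\mu_0(\xi^i)=M$, each form $F_l$ takes the same value at $u^i$ and $v^i$. Moreover, $z^i_l\le MH$ and $\mu_r(\xi^i)<MH$, so
$$E(v^i)\le CM\le E(u^i)<2CM.$$
Thus both vectors satisfy (3).

Now let $x=(\xi,z)$ satisfy (3). The equation for $F_1$ shows that $M$ divides $\mu_0(\xi)$, and the inequality shows that $\mu_0(\xi)<2M$. If $\mu_0(\xi)=0$, then $\xi=0$ and the equations give $x=v^i$. Otherwise $\mu_0(\xi)=M$, and
$$\mu_l(\xi)+z_l=\mu_l(\xi^i)\qquad(1\le l\le r-1).\tag{4}$$

Consider the polynomial
$$\psi(X)=\prod_{j\in J_i}(X-j)(X-j-1)\ \text{ if }r=2a,\qquad\psi(X)=\prod_{j=1}^{d+1}(X-j)\ \text{ otherwise}.$$
It is monic of degree $r$, is nonnegative on $[d+1]$, and vanishes on the support of $\xi^i$. Its lower coefficients $\psi_l$ satisfy $|\psi_l|<H$. By (4) and $\mu_0(\xi)=\mu_0(\xi^i)$,
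$$\sum_j\psi(j)\xi_j=\sum_j\psi(j)(\xi_j-\xi^i_j)=\mu_r(\xi)-\mu_r(\xi^i)-\sum_{l=1}^{r-1}\psi_lz_l.$$
Consequently,
$$0\ge E(x)-E(u^i)=\sum_j\psi(j)\xi_j+\sum_{l=1}^{r-1}(H+\psi_l)z_l.$$
All terms on the right are nonnegative. So $z=0$, and $\xi$ is supported on the at most $r$ roots of $\psi$. The vectors $\xi$ and $\xi^i$ now have the same moments $\mu_0,\dots,\mu_{r-1}$ and are supported on these roots. A Vandermonde matrix is nonsingular, so $\xi=\xi^i$. This proves the claim.

It remains to choose $\mathbf n=(\xi^*,z^*)$. Put
$$\xi^*=\sum_{j=1}^d\big(t_j\mathbf e_j+(g_jU-t_j)\mathbf e_{j+1}\big),$$
and let $z^*$ be the unique solution of the equations $F_l(\mathbf n)=\sum_iF_l(u^i)$. If $\mathbf n\notin\mathbb N^{d+r}$, output a fixed no-instance. Otherwise apply Lemma 11. By the claim, a schedule exists if and only if $x(S)=\mathbf n$ for some $S$.

The vectors $x(S)$ and $\mathbf n$ have the same $F_l$-values. Hence they are equal exactly when their counter parts are equal. Comparing the sums of the first $j$ counter coordinates, this means that
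$$t_j(S)+U\sum_{j'<j}g_{j'}(S)=t_j+U\sum_{j'<j}g_{j'}\qquad(j\in[d+1]),$$
where $t_{d+1}(S)=t_{d+1}=0$. As $0\le t_j(S),t_j<U$, these equations hold if and only if $t(S)=t$ and $g(S)=g$. In particular, a solution $S$ guarantees $\mathbf n\in\mathbb N^{d+r}$, so the fixed no-instance is output only when no solution exists.

Finally, $\mu_0(\xi^*)=MG$ and $z^*_l\le\sum_iz^i_l\le mMH$. The size bounds follow. ∎

*Proof of Theorem 1.* Combine Lemmas 9 and 12 with $d=a=1$. Then $r=2$, so there are three job types. ∎

*Proof of Theorem 3.* Assume $K\ge3$. Apply Lemma 10 with $q=2$, $b=1$ and $d=K$, and then Lemma 12 with $r=4$. There are $K+4$ job types, and all numbers are bounded by $f(K)N^{O(1)}$. Taking the capacities as speeds proves (a).

For (b), let $T=\max_ic_i^2$ and $m_i=\lfloor T/c_i\rfloor\ge c_i$. Then $m_ic_i\le T<m_i(c_i+1)$. For integer $x$, the inequality $px\le c_i$ is therefore equivalent to $(m_ip)x\le T$. The size vectors $m_ip$ form an integer matrix of rank one with entries bounded by $f(K)N^{O(1)}$. ∎

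### 4.3 Hardness of $R||C_{\max}$

If the inequality in (3) may depend on the machine, fewer job types suffice.

**Lemma 13.** *For fixed $d\ge a\ge2$, $(d,a)$-Sparse Sum reduces to $R|HM|C_{\max}$ with $m$ machines, $d+a$ job types and $n=O(mU)$.*

*Proof.* Write $x=(\xi,z)$, with $\xi\in\mathbb N^d$ and $z=(z_0,\dots,z_{a-1})$. On $M_i$, forbid the counter types outside $J_i$. Define $\mu_l$ as before, let $M=2aUd^a$, and put
$$A_0(x)=z_0+\mu_0(\xi),\qquad A_l(x)=z_l-\mu_l(\xi),\qquad F_l=MA_0+A_l\qquad(1\le l<a).$$
Let $u^i=(\xi^i,0)$ and $v^i=(0,z^i)$, where
$$\xi^i=\sum_{j\in J_i}(U+y_j^i)\mathbf e_j,\qquad z^i_0=\mu_0(\xi^i)-1,\qquad z^i_l=M-\mu_l(\xi^i)>0\ \ (l\ge1).$$
With $A=(A_0,\dots,A_{a-1})$ and $w=(1,-M,\dots,-M)$, we have $A(u^i)=A(v^i)+w$. Finally, let
$$\nu(\xi)=2\sum_{l=1}^{a-1}\mu_l(\xi)-\mu_0(\xi),\qquad E^i(x)=\nu(\xi)+\nu(\xi^i)\big(F_1(x)-A_0(x)\big).$$
The coefficients of $\nu$ are positive, and those of $F_l$ and $E^i$ are nonnegative. Every job type has a positive coefficient in some $F_l$.

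Condition (3) says that, for some integer $\ell$,
$$A(x)=A(v^i)+\ell w\qquad\text{and}\qquad\nu(\xi)\le\ell\,\nu(\xi^i).$$
This holds for $v^i$ with $\ell=0$ and for $u^i$ with $\ell=1$. We show that there is no other permitted solution. Clearly $\ell\ge0$, and $\ell=0$ forces $x=v^i$.

Let $\ell\ge1$ and put $h(z)=z_0+2\sum_{l\ge1}z_l$, so that $h(A(x))=h(z)-\nu(\xi)$. Applying $h$ to $A(x)=(1-\ell)A(v^i)+\ell A(u^i)$ gives
$$h(z)=\nu(\xi)-\ell\,\nu(\xi^i)+(1-\ell)h(z^i)\le(1-\ell)h(z^i).$$
Since $h(z^i)>0$, we get $\ell=1$ and $z=0$. Then $\xi$ and $\xi^i$ are supported on the $a$ points of $J_i$ and have the same moments $\mu_0,\dots,\mu_{a-1}$. Thus $x=u^i$.

Let $\mathbf n$ have counter part $t+Ug$, and determine its other entries by $A(\mathbf n)=\sum_iA(v^i)+Gw$. Output a no-instance if an entry is negative, and otherwise apply Lemma 11. The vector $x(S)$ has counter part $t(S)+Ug(S)$ and satisfies $A(x(S))=\sum_iA(v^i)+|S|w$. Hence $x(S)=\mathbf n$ exactly when $S$ is a solution. All entries of $\mathbf n$ are $O(mU)$. ∎

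*Proof of Theorem 4.* Suppose that scheduling with $k$ job types takes time $n^c\,\mathrm{poly}(|I|)$.

(a) Take $a=d$. Lemma 12 uses $2d+1$ types, and Lemma 13 uses $2d$ types when $d\ge2$. Whenever this number is at most $k$, Lemma 9 yields an algorithm for Subset Sum with running time $t^{c/d}\,\mathrm{poly}(|I|)$. So $c\ge\sigma d$. The remaining case follows from $e_R(3)\ge e_Q(3)$.

(b) Take $a=q$, with $d=k-2q$ for $Q$ and $d=k-q$ for $R$. By Lemmas 10, 12 and 13, cliques of size $K=db$ can be detected in time $f(K)N^{cb+c'}$, where $c'$ is independent of $b$. Letting $b\to\infty$ gives $\gamma_q\le c/d$. ∎

### 4.4 Hardness of $Q||\ell_2$ and $Q||\sum w_jC_j$

We set all weights equal to the job sizes. Suppose that the jobs on a machine of speed $s$ have total size $L$, and that their squared sizes sum to $\Theta$. The machine then contributes $L^2/s^2$ to $\ell_2^2$. In any job order without idle time, it contributes $(L^2+\Theta)/(2s)$ to $\sum w_jC_j$. Both contributions have the form
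$$(L^2+\chi\Theta)/\tau,\qquad\text{with }(\chi,\tau)=(0,s^2)\text{ or }(1,2s).$$

We choose the speeds so that, after subtracting a common linear function, each machine has exactly two cheapest configurations. Nguyen and Elbassioni [6] use this strategy for concave welfare objectives with agent-dependent values. Square roots as speeds for $\ell_2$ appear in [1].

*Proof of Theorem 5.* Take an instance $y^1,\dots,y^m,t,g$ of $(1,1)$-Sparse Sum. Put $D=12(1+\max_iy^i)$, $P=4D$ and $r_i=D+y^i$. The two job sizes are $P$ and $P+1$. Let
$$u^i=(r_i+1,0),\qquad v^i=(0,r_i),\qquad\mathbf n=\Big(t+g(D+1),\ \sum_ir_i-t-gD\Big).$$
Then $x(S)=\mathbf n$ if and only if $|S|=g$ and $t(S)=t$. We may assume $\mathbf n\ge0$, since otherwise the answer is no. For a configuration $x$,
$$L(x)=Px_1+(P+1)x_2,\qquad\Theta(x)=(2P+1)L(x)-P(P+1)(x_1+x_2).$$

With $\tau_0=PD$, define
$$\Phi_\tau(x)=(L(x)-\tau)^2+\chi\,(1-\tau/\tau_0)\,\Theta(x).$$
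We have $(L^2+\chi\Theta)/\tau=\Phi_\tau/\tau+2L-\tau+\chi\Theta/\tau_0$. The totals of $L$ and $\Theta$ do not depend on the assignment. Hence the objective is $\sum_i\Phi_{\tau_i}(x^i)/\tau_i$ plus a constant.

Fix $i$ and drop the index. The gap $\Delta_0=L(u)-L(v)=P-r$ is at least $P/2$. Let $\tau$ range over $[L(v)+\Delta_0/4,\ L(u)-\Delta_0/4]$, where $|1-\tau/\tau_0|\le1/12$. Consider
$$\Phi_\tau(u)-\Phi_\tau(v)=\Delta_0\big(L(u)+L(v)-2\tau\big)+\chi\,(1-\tau/\tau_0)\big(P^2-(2P+1)r\big).$$
At the endpoints of the interval, the first term is $\pm\Delta_0^2/2$, of absolute value at least $P^2/8$. The second term has absolute value at most $P^2/12$. This affine function of $\tau$ therefore has a rational zero in the interval, which we take as $\tau_i$.

Every other $x\in\mathbb N^2$ costs at least one more. Suppose first that $x_1+x_2\le r$ and $x\ne v$. Then
$$\Delta=L(v)-L(x)=(P+1)(r-x_1-x_2)+x_1\ge1,\qquad0\le\Theta(v)-\Theta(x)\le3P\Delta,$$
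and so
$$\Phi_\tau(x)-\Phi_\tau(v)\ge\Delta^2+\Delta\Delta_0/2-3P\Delta/12\ge1.$$
If $x_1+x_2\ge r+1$ and $x\ne u$, then $\Delta=L(x)-L(u)=P(x_1+x_2-r-1)+x_2\ge1$ and $0\le\Theta(x)-\Theta(u)\le3P\Delta$. The same estimate gives $\Phi_\tau(x)-\Phi_\tau(u)\ge1$.

Thus we can compute a rational number $V$ such that the optimum is $V$ for a yes-instance and at least $V+1/\tau_{\max}$ for a no-instance. For $\sum w_jC_j$, take $s_i=\tau_i/2$. For $\ell_2$, compute rational speeds with
$$|s_i^{-2}-\tau_i^{-1}|\le\frac1{3\tau_{\max}L(\mathbf n)^2}.$$
This changes the value of $\ell_2^2$ for any assignment by at most $1/(3\tau_{\max})$. The threshold $V+1/(2\tau_{\max})$ therefore still separates the two cases. ∎

*Proof of Theorem 6.* Take an instance from Theorem 3(a) and let $C=\sum_ic_i\ge m$. We may assume $p\mathbf n\le C$. Add $C-p\mathbf n$ jobs of size one, so that a schedule must fill every machine exactly. Let $\Theta^\circ\le C^2$ be the sum of the squared sizes of all jobs so far.

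Next add $m$ *large* jobs of size $H=10C^3$, in the spirit of the blocker jobs of [1], and set $s_i=H+c_i$. The total size is now $\sum_is_i$. Hence twice the objective equals
$$\sum_is_i+\sum_i\frac{(L_i-s_i)^2}{s_i}+\sum_i\frac{\Theta_i}{s_i}.$$
Let $V=\sum_is_i+\sum_iH^2/s_i+\Theta^\circ/H$. A schedule for the makespan instance, with one large job added to each machine, has value at most $V$. Suppose instead that the makespan instance is infeasible, and consider any assignment.

*Case 1: Every machine has one large job.* Some $L_i$ differs from $s_i$. The value therefore exceeds $V$ by at least
$$\frac1{H+C}-\Theta^\circ\Big(\frac1H-\frac1{H+C}\Big)\ge\frac{1-C^3/H}{H+C}>0.$$

*Case 2: Some machine has no large job.* The middle sum is at least $(H-C)^2/(H+C)>H/2$. The last sum is at least $(mH^2+\Theta^\circ)/(H+C)$, which falls short of the corresponding part of $V$ by at most $mC+1<H/2$. Again the value exceeds $V$.

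We have added two job types, and all multiplicities, sizes, weights and speeds remain bounded by $f(K)N^{O(1)}$. ∎

## 5 Open Problems

- Is $k-2$ the optimal exponent for every $k$? Even assuming $\sigma=1$, we prove this only for $k\le3$ on related machines and $k\le4$ on unrelated machines.
- Is $Q||C_{\max}$ parameterized by $k$ contained in W[1], or is it hard for a higher class? Theorem 3 tightens the reduction but does not identify the class.
- Can $\ell_2$ and $\sum w_jC_j$ be optimized in time $n^{k-1}\,\mathrm{poly}(|I|)$ for fixed $k$? This would be the analogue of Theorem 2 suggested by Table 1.
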